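\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scriptE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of scale invariant restriction]{A short proof of scale invariant Fourier restriction to the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Stovall's theorem that bilinear extension estimates for the hyperbolic paraboloid in $\R^3$ imply linear estimates on the scaling line. The proof is a single broad--narrow step, carried out with strips of equal mass. It also yields a strong type bound at the exponent where a restricted strong type bound was obtained before.
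\end{abstract}
\maketitle

\section{Introduction}

This note concerns the extension operator
\begin{equation} \label{E:def}
\scriptE f(t,x) := \int_{\R^2} e^{i(t\xi_1\xi_2 + x\cdot\xi)} f(\xi)\, d\xi, \qquad (t,x) \in \R^{1+2},
\end{equation}
of the hyperbolic paraboloid $\{(\xi_1\xi_2,\xi) : \xi \in \R^2\}$. An estimate $\scriptE : L^r(\R^2) \to L^{2s}(\R^3)$ is compatible with scaling only if $r = s'$, and the restriction conjecture predicts that it then holds for all $s > \frac32$.

Call two rectangles $I \times J$ and $I' \times J'$ a \emph{standard pair} if
$$
|I| = |I'| = |J| = |J'| = \dist(I,I') = \dist(J,J') = 1.
$$
Lee \cite{Lee} and Vargas \cite{Vargas} proved that when $f$ and $g$ are supported on the two members of a standard pair,
\begin{equation} \label{E:LV}
\|\scriptE f\, \scriptE g\|_s \lesssim \|f\|_2\|g\|_2, \qquad s > \tfrac53.
\end{equation}
Since separation is required in both coordinates, the Whitney decomposition of Tao--Vargas--Vega \cite{TVV} acquires a second scale parameter, and the linear estimates deduced in \cite{Lee, Vargas} miss the line $r=s'$.

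Stovall \cite{Stovall} reached this line. Her proof splits a set according to the lengths of its fibers, shows that the pieces nearly saturating an estimate of Vargas are close to unions of few rectangles, and sums the pieces by means of a square function estimate and a quadrilinear expansion. The same scheme underlies the recent work of Bruce--Oliveira e Silva--Stovall \cite{BOS} on maximizers and of Craig--Stovall \cite{CS} on more general hyperbolic surfaces.

Our aim is to prove her theorem directly, in the following slightly stronger form.

\begin{theorem} \label{T:main}
Let $\frac32 < s < \infty$ and $0 < r < s'$. Suppose that
\begin{equation} \label{E:hyp}
\|\scriptE f\, \scriptE g\|_s \leq M\|f\|_r\|g\|_r
\end{equation}
whenever $f$ and $g$ are supported on the two members of a standard pair. Then
\begin{equation} \label{E:main}
\|\scriptE f\|_{2s} \lesssim M^{\frac12}\|f\|_{s'}, \qquad f \in L^1 \cap L^{s'}(\R^2).
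\end{equation}
Consequently, $\scriptE$ is of strong type $(\tilde s',2\tilde s)$ for every $\tilde s \geq s$.
\end{theorem}

Theorem~1.1 of \cite{Stovall} is the case $s<2$, with \eqref{E:main} asserted for characteristic functions and the strong type bound for $\tilde s > s$. Our proof of \eqref{E:main} uses only \eqref{E:hyp}, a change of variables, and the H\"older and triangle inequalities. It requires no orthogonality or interpolation, and no analysis of near-extremal sets. In particular, it does not supply the description of such sets that is used in \cite{BOS}.

We recall from \cite{Stovall} how the hypothesis is verified in practice. Let $\frac32 \leq s_0 < 2$, and suppose that for $f$ supported on a unit square,
\begin{equation} \label{E:local}
\|\scriptE f\|_{2s} \lesssim \|f\|_r \qquad \text{for all $s > s_0$ and $r > s'$.}
\end{equation}
Given $s \in (s_0,2)$, pick $s_1 \in (s_0,s)$ and $s_2 \in (\max\{s,\frac53\},2)$, and write $\frac1s = \frac{1-\theta}{s_1} + \frac\theta{s_2}$. By Cauchy--Schwarz, \eqref{E:hyp} holds with exponents $(r_1,s_1)$ for any $r_1 > s_1'$, and by \eqref{E:LV} it holds with exponents $(2,s_2)$. Bilinear interpolation gives \eqref{E:hyp} with $\frac1r = \frac{1-\theta}{r_1} + \frac\theta2$. Because $\frac12 + \frac1{s_2} > 1$, we have $r < s'$ once $r_1$ is close enough to $s_1'$. Theorem~\ref{T:main} thus has the following known consequence.

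\begin{corollary} \label{C:range}
If \eqref{E:local} holds, then $\scriptE$ maps $L^{s'}(\R^2)$ boundedly into $L^{2s}(\R^3)$ for every $s > s_0$.
\end{corollary}

Estimate \eqref{E:local} was proved for $2s_0 = \frac{13}4$ by Kim \cite{Kim}, following Cho--Lee \cite{ChoLee}, and for $2s_0 = \frac{22}7$ by Guo--Liu--Xi \cite{GLX}, following Demeter--Wu \cite{DW}. The first value gives the range in \cite{Stovall}, and the second gives the range recorded in \cite{BOS, CS}. None of these results, nor \eqref{E:LV}, is used in the proof of Theorem~\ref{T:main}.

\subsection*{Terminology}
Implicit constants depend only on the exponents. From now on $r$, $s$, and $M$ are as in Theorem~\ref{T:main}, and
$$
p := s', \qquad q := 2s, \qquad \delta := \tfrac1r - \tfrac1p.
$$
The assumptions $r < s'$ and $s > \frac32$ say exactly that $\delta > 0$ and $q > p$. Intervals are bounded and have positive length, and we ignore sets of measure zero. Two intervals $I,I'$ are \emph{separated} if
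$$
\dist(I,I') \geq \min\{|I|,|I'|\}.
$$
Note that the gap is compared only with the shorter interval.

\subsection*{Outline of proof}
In Section~2 we use $\delta > 0$ to obtain a uniform $L^p \times L^p \to L^s$ estimate for any two rectangles whose sides are separated in this weak sense. This amounts to summing a geometric series.

In Section~3 we cut the support of $f$ into $N$ vertical and $N$ horizontal strips. At each point, $|\scriptE f|$ is controlled by the contributions of single strips and single cells (the narrow part), together with products of contributions from cells in different rows and different columns (the broad part). With strips of equal width, the narrow part admits no gain on the scaling line, since $f$ may live in one strip. We instead give every strip the same share of $\int |f|^p$. As $q>p$, the narrow part is then smaller than the operator norm by a factor $O(N^{1/q-1/p})$, and can be absorbed.

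The price is that we have no control over the widths of the strips. However, in any partition of an interval into subintervals, the left halves of the subintervals are pairwise separated, and so are the right halves. After splitting $f$ into four pieces accordingly, we can bound the broad part by the estimate of Section~2.

\subsection*{Attribution}
The broad--narrow method is due to Bourgain--Guth \cite{BG}. Versions with horizontal and vertical strips appear in \cite{ChoLee, DW}, and Lemma~\ref{L:matrix} is a form of that standard device. Dividing a function into pieces of equal $L^p$ mass in order to profit from $q>p$ is the idea of the Christ--Kiselev lemma \cite{CK}. The use of $r<s'$ to gain from H\"older's inequality goes back to \cite{TVV}, and the dyadic decomposition in Section~2 resembles the one in the proof of \cite[Lemma~3.2]{Stovall}. What we have not seen elsewhere is the use of equal mass strips in the broad--narrow argument, along with the bisection that makes them separated.

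\section{A bilinear estimate for rectangles of unequal sizes}

We first extend \eqref{E:hyp} to rectangles of arbitrary dimensions, at the cost of replacing $r$ by the scale invariant exponent $p$.

\begin{proposition} \label{P:bilinear}
Let $I,I'$ be separated intervals, and let $J,J'$ be separated intervals. If $f,g \in L^p$ are supported on $I \times J$ and $I' \times J'$, respectively, then
$$
\|\scriptE f\, \scriptE g\|_s \leq M_1 \|f\|_p\|g\|_p, \qquad M_1 := (1-2^{-\delta})^{-2}M.
$$
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:bilinear}]
Set $a := \dist(I,I')$ and $b := \dist(J,J')$.

Suppose first that $|I|,|I'| \leq a$ and $|J|,|J'| \leq b$. Lengthening the intervals of each pair away from one another, we see that $\tilde f(\xi) := f(a\xi_1,b\xi_2)$ and $\tilde g(\xi) := g(a\xi_1,b\xi_2)$ are supported on a standard pair. Since
$$
\scriptE f(t,x) = ab\, \scriptE \tilde f(abt,ax_1,bx_2),
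$$
and likewise for $g$, the hypothesis \eqref{E:hyp} and H\"older's inequality give
\begin{equation} \label{E:rescaled}
\begin{aligned}
\|\scriptE f\, \scriptE g\|_s = (ab)^{2-\frac2s}\|\scriptE \tilde f\, \scriptE \tilde g\|_s
&\leq M (ab)^{-2\delta}\|f\|_r\|g\|_r \\
&\leq M \Bigl(\frac{|I||I'|}{a^2}\cdot\frac{|J||J'|}{b^2}\Bigr)^{\delta}\|f\|_p\|g\|_p.
\end{aligned}
\end{equation}

In general, we cut up the longer interval of each pair. If $|I| \leq |I'|$, so that $|I| \leq a$, put
$$
I_j := I, \qquad I_j' := \{u \in I' : 2^ja \leq \dist(u,I) < 2^{j+1}a\}, \qquad j \geq 0,
$$
keeping only the finitely many $j$ for which $|I_j'|>0$. If $|I| > |I'|$, exchange the roles of $I$ and $I'$. In either case the sets $I_j \times I_j'$ partition $I \times I'$, and $\dist(I_j,I_j') = 2^ja$. One of $I_j,I_j'$ has length at most $a$ and the other has length at most $2^ja$, whence
$$
\frac{|I_j||I_j'|}{\dist(I_j,I_j')^2} \leq 2^{-j}.
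$$
Partition $J \times J'$ into sets $J_k \times J_k'$, $k \geq 0$, in the same way. Writing $\scriptE f\, \scriptE g$ as a double integral, we obtain
$$
\scriptE f\, \scriptE g = \sum_{j,k} \scriptE(f\chi_{I_j \times J_k})\, \scriptE(g\chi_{I_j' \times J_k'}).
$$
The first case applies to each term, and \eqref{E:rescaled} bounds its $L^s$ norm by $M2^{-\delta(j+k)}\|f\|_p\|g\|_p$. It remains to sum over $j,k \geq 0$.
\end{proof}

\section{Decomposition into strips of equal mass}

The division into broad and narrow parts comes from an inequality for matrices.

\begin{lemma} \label{L:matrix}
For any complex numbers $z_{mn}$, $1 \leq m,n \leq N$,
\begin{align*}
\Bigl|\sum_{m,n} z_{mn}\Bigr| &\leq \max_m \Bigl|\sum_n z_{mn}\Bigr| + \max_n \Bigl|\sum_m z_{mn}\Bigr| + \max_{m,n}|z_{mn}| \\
&\qquad + \sum_{m \neq m',\, n \neq n'} |z_{mn}z_{m'n'}|^{\frac12},
\end{align*}
where the last sum runs over all four indices.
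\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:matrix}]
Let $z_{\mu\nu}$ be an entry of largest modulus. Then
$$
\sum_{m,n} z_{mn} = \sum_n z_{\mu n} + \sum_m z_{m\nu} - z_{\mu\nu} + \sum_{m \neq \mu,\, n \neq \nu} z_{mn},
$$
and each term of the last sum satisfies $|z_{mn}| \leq |z_{mn}z_{\mu\nu}|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $q > p$, we may fix an integer $N$, depending only on $s$, with
\begin{equation} \label{E:N}
12N^{\frac1q-\frac1p} \leq \tfrac12.
\end{equation}
For $R > 0$, let $Q_R := [-R,R]^2$, let $B_R \subseteq \R^3$ be the ball of radius $R$ about the origin, and let $A$ be the norm of $\scriptE : L^p(Q_R) \to L^q(B_R)$. This norm is finite because $\|\scriptE f\|_\infty \leq \|f\|_1$. We will bound it independently of $R$.

Let $f$ be supported on $Q_R$, with $\|f\|_p = 1$. The function $u \mapsto \int_{\{\xi_1 \leq u\}}|f|^p$ is continuous, as is its analogue in $\xi_2$. We may therefore choose two partitions of $[-R,R]$ into consecutive intervals, $I_1,\ldots,I_N$ and $J_1,\ldots,J_N$, such that
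\begin{equation} \label{E:mass}
\int_{I_m \times \R}|f|^p = \int_{\R \times J_n}|f|^p = \frac1N, \qquad 1 \leq m,n \leq N.
\end{equation}
Cut each $I_m$ at its midpoint into a left half $I_m^-$ and a right half $I_m^+$, and define $J_n^\pm$ similarly. If $m < m'$, then $I_m^+$ lies between $I_m^-$ and $I_{m'}^-$, while $I_{m'}^-$ lies between $I_m^+$ and $I_{m'}^+$. Hence
$$
\dist(I_m^-,I_{m'}^-) \geq |I_m^-|, \qquad \dist(I_m^+,I_{m'}^+) \geq |I_{m'}^+|.
$$
Thus for either sign $\alpha$ the intervals $I_1^\alpha,\ldots,I_N^\alpha$ are pairwise separated, and the same is true of $J_1^\alpha,\ldots,J_N^\alpha$. We write
$$
f = \sum_{\alpha,\beta \in \{-,+\}} f^{\alpha\beta}, \qquad f^{\alpha\beta} := \sum_{m,n} f\chi_{I_m^\alpha \times J_n^\beta}.
$$
Fix $\alpha$ and $\beta$, set $f_{mn} := f\chi_{I_m^\alpha \times J_n^\beta}$, and apply Lemma~\ref{L:matrix} at each point $(t,x)$ with $z_{mn} = \scriptE f_{mn}(t,x)$.

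Each of the three maxima has the form $\max_\ell |\scriptE h_\ell|$, where $\{h_\ell\}$ is one of the families $\{\sum_n f_{mn}\}_m$, $\{\sum_m f_{mn}\}_n$, $\{f_{mn}\}_{m,n}$. In each family, the $h_\ell$ are restrictions of $f$ to disjoint sets, and each of these sets lies in one of the strips in \eqref{E:mass}. Thus $\sum_\ell \|h_\ell\|_p^p \leq 1$ and $\|h_\ell\|_p \leq N^{-1/p}$. By the definition of $A$,
\begin{equation} \label{E:narrow}
\bigl\|\max_\ell |\scriptE h_\ell|\bigr\|_{L^q(B_R)}^q
\leq A^q \sum_\ell \|h_\ell\|_p^q
\leq A^q \max_\ell \|h_\ell\|_p^{q-p}
\leq A^q N^{1-\frac qp}.
\end{equation}

The remaining sum has at most $N^4$ terms. For $m \neq m'$ and $n \neq n'$, Proposition~\ref{P:bilinear} applies to $f_{mn}$ and $f_{m'n'}$. Since $q=2s$, it gives
\begin{equation} \label{E:broad}
\bigl\| |\scriptE f_{mn}\, \scriptE f_{m'n'}|^{\frac12} \bigr\|_q = \|\scriptE f_{mn}\, \scriptE f_{m'n'}\|_s^{\frac12} \leq M_1^{\frac12}.
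\end{equation}

Combining \eqref{E:narrow} and \eqref{E:broad}, adding the four choices of $(\alpha,\beta)$, and using \eqref{E:N}, we find that
$$
\|\scriptE f\|_{L^q(B_R)} \leq 4\bigl(3N^{\frac1q-\frac1p}A + N^4M_1^{\frac12}\bigr) \leq \tfrac12 A + 4N^4M_1^{\frac12}.
$$
We take the supremum over $f$. As $A$ is finite, it follows that $A \leq 8N^4M_1^{1/2}$ for every $R$.

Now let $f \in L^1 \cap L^p(\R^2)$. Then $\chi_{B_R}\scriptE(f\chi_{Q_R}) \to \scriptE f$ pointwise as $R \to \infty$, so Fatou's lemma yields \eqref{E:main}. By density, $\scriptE$ extends to a bounded operator from $L^{s'}$ to $L^{2s}$. Finally, Riesz--Thorin interpolation with the bound $\|\scriptE f\|_\infty \leq \|f\|_1$ gives strong type $(\tilde s',2\tilde s)$ for every $\tilde s > s$.
\end{proof}

\end{document}
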